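\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lra}{\rightleftharpoons}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\relint}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A thermodynamic characterization of\\ strongly endotactic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
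\maketitle

\begin{abstract}
This paper extends the permanence theorem of M.~Gopalkrishnan,
E.~Miller, and A.~Shiu to non-ideal mixtures, and proves a converse.
The main result is that strongly endotactic networks are permanent for
every free energy that satisfies three boundary conditions, and that no
other network has this property.  The free energy need not be convex,
nor a sum of one-species terms.  The Global Attractor Conjecture follows
for strongly endotactic networks with any strictly convex free energy.
For general networks this non-ideal form of the conjecture is false: we
give a detailed-balanced counterexample with three species, two linkage
classes, and deficiency zero.  The tools include a bound on the length
of trajectories, a separation argument, and a construction of free
energies with prescribed gradient along a curve.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

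The law of mass action describes ideal mixtures.  When molecules
interact, the concentration $x_i$ in each reaction rate is replaced by
the \emph{activity} $a_i=\exp(\partial G/\partial x_i)$, where $G$ is the
free energy of the mixture.  The resulting equations,
\begin{equation}\label{eq:mdd}
  \dot x=\sum_{y\to y'}k_{y\to y'}\,e^{\ip{\nabla G(x)}{y}}\,(y'-y),
\end{equation}
are known as Marcelin--De~Donder kinetics, and they have been part of
reaction network theory from its beginning~\cite{Feinberg72,GS}.  Mass
action is the case in which $G$ is the ideal free energy
\[
  g(x)=\sum_i(x_i\log x_i-x_i).
\]

The subject of this paper is permanence: the existence of a compact set
of positive states that eventually contains every trajectory with given
values of the conserved quantities.  Gopalkrishnan, Miller, and
Shiu~\cite{GMS} introduced strongly endotactic networks and proved them
permanent under mass action, even when the rate constants vary in compact
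positive intervals.  They deduced the Global Attractor Conjecture (GAC)
for these networks.  Recent preprints prove the GAC in
full~\cite{Craciun}, as well as permanence of all weakly reversible
networks with constant rates~\cite{OAI1,OAI2}.  All of these results
concern $G=g$; see Section~\ref{s:earlier}.

We ask which networks are permanent however the molecules interact.  By a
\emph{free energy} we mean any $C^1$ function on an open set of positive
states that tends to infinity at infinity, becomes infinitely steep at
the boundary, and increases at most linearly away from each boundary
point (Definition~\ref{d:free}).  The virial, Flory--Huggins, and van der
Waals models provide examples.  Our first result contains
\cite[Theorems~1.1 and~1.3]{GMS} as the case $G=g$.

\begin{theorem}\label{t:main}
Every strongly endotactic network is permanent for every free energy.
Moreover, each of the resulting systems has a compact forward-invariant
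set that all trajectories enter, within a time that is uniform on compact
sets of initial states.
\end{theorem}

The class of networks in Theorem~\ref{t:main} cannot be enlarged.

\begin{theorem}\label{t:iff}
The following are equivalent for a reaction network.
\begin{enumerate}
\item It is strongly endotactic.
\item It is permanent for every free energy.
\item It is persistent for every smooth free energy and all constant
rates.
\end{enumerate}
\end{theorem}

The proof of necessity uses a free energy whose domain omits a small
ball.  From dimension three on, a more elaborate construction shows that
freedom in choosing the domain is not what forces the strongly endotactic
condition.

\begin{theorem}\label{t:orthant}
Suppose a network of dimension at least three is not strongly endotactic.
Then it has a tempering with the following property.  For every invariant
polyhedron and every $\eps>0$, permanence fails for some smooth free
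energy $G$ that is defined on the whole positive orthant and satisfies
$|G-g|\le\eps$.
\end{theorem}

Theorem~\ref{t:main} yields a non-ideal version of the GAC.

\begin{theorem}\label{t:gac}
For a strongly endotactic complex-balanced system with any free energy,
every trajectory defined for all positive time approaches the set of
positive steady states.  If the free energy is strictly convex on a
convex state space, then this set is a single point.
\end{theorem}

Since the GAC is now known for ideal mixtures, one might expect
``strongly endotactic'' to be superfluous in Theorem~\ref{t:gac}, at
least for convex free energies with well-behaved activities.  It is not.

\begin{theorem}\label{t:counter}
Give every reaction of the network
\begin{equation}\label{eq:net3}
  5A\lra 2A+2B\lra 5B,\qquad A+B+C\lra A+B
\end{equation}
rate constant $1$.  For every $\eps>0$ there is a free energy $G$ on
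$\bR^3_{>0}$ with these properties.
\begin{enumerate}
\item $G$ is smooth, has positive definite Hessian, and extends
continuously to $\bR^3_{\ge0}$.
\item Each activity $a_i$ extends continuously to $\bR^3_{\ge0}$,
vanishes exactly where $x_i$ does, and satisfies $|a_i-x_i|\le\eps$.
\item The only positive steady state is $(1,1,1)$, and it is detailed
balanced.
\item Some positive trajectory converges to $(0,0,2)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Network~\eqref{eq:net3} is reversible and has deficiency zero.  It has
two linkage classes, which by Theorem~\ref{t:gac} is the least possible
number.

The proof of permanence in~\cite{GMS} projects onto subsets of the
species, a step that relies on $g$ being a sum of one-species terms.  We
use a different argument.  Strongly endotactic networks dissipate an
unbounded amount of free energy per unit length near the boundary
(Section~\ref{s:dissipation}), and no path of that kind can end on the
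boundary (Section~\ref{s:results}).  For other networks, a separation
argument produces either a function that is monotone in the wrong
direction or closed paths with no net dissipation.  Section~\ref{s:cycles}
fits free energies to such paths.

Section~\ref{s:example} previews the ideas, and Section~\ref{s:defs}
contains the definitions.  Examples, including the proof of
Theorem~\ref{t:counter}, appear in Section~\ref{s:examples}, along with
the limitations of our results.

\section{An illustrative example}\label{s:example}

This section is informal, and no proof depends on it.  The first linkage
class of~\eqref{eq:net3}, taken alone, is strongly endotactic.  Its
equations are
\begin{equation}\label{eq:two}
  \dot x_1=-3a_1^5+2a_2^5+a_1^2a_2^2,\qquad
  \dot x_2=2a_1^5-3a_2^5+a_1^2a_2^2.
\end{equation}
Suppose both activities are small.  When $a_1^3\gg a_2^2$, the state
moves in direction $(-3,2)$, and when $a_2^3\gg a_1^2$, it moves in
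direction $(2,-3)$.  These vectors add up to $(-1,-1)$.  If the activities
could be chosen freely, then alternating between the two regimes would
drain both species.

Activities that come from a free energy $G(x_1,x_2)$ cannot do this.  For
any constant $\Lambda$, the inequality
\begin{equation}\label{eq:steep}
  \frac{d}{dt}G(x)\le-\Lambda|\dot x|
\end{equation}
holds outside a compact subset of the open quadrant.  A trajectory that
remains near the boundary therefore has finite length, so it converges to
a point $p$.  If $p$ were on the boundary, then
integrating~\eqref{eq:steep} would give $G(x)-G(p)\ge\Lambda|x-p|$ along
the final part of the trajectory, for every $\Lambda$.  But a free energy
does not rise from a boundary point with infinite slope.  The function
$x\log x$, for instance, falls.

Now add the reactions $A+B+C\lra A+B$.  Near the $x_3$-axis they can be
much faster than the others, and they dissipate only a bounded amount per
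unit length.  So \eqref{eq:steep} is lost.  The concentration $x_3$
decreases monotonically and can serve as a clock that switches $a_1$ and
$a_2$ between the two regimes.  The amounts of $A$ and $B$ involved are so
small that the convexity of $G$ in $x_3$ absorbs the switching.  This is
the mechanism behind Theorem~\ref{t:counter}.

\section{Reaction networks and free energies}\label{s:defs}

\subsection{Strongly endotactic networks}

Our terminology for networks follows~\cite{GMS}.

\begin{definition}
A \emph{reaction network} consists of a finite set $\cS$ of species and a
finite nonempty set $\cR$ of reactions $r=(y_r\to y_r')$ between
\emph{complexes} $y_r\ne y_r'$ in $\bR^\cS$.  The \emph{reaction vectors}
$v_r=y_r'-y_r$ span the \emph{stoichiometric subspace} $H$, and
$d=\dim H$ is the \emph{dimension} of the network.  An \emph{invariant
polyhedron} is a set $\cP=(x_0+H)\cap\bR^\cS_{\ge0}$ with $x_0$ positive.
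Its relative interior is $\relint\cP=\cP\cap\bR^\cS_{>0}$.  A
\emph{tempering} is a product $\kappa\subset\bR^\cR_{>0}$ of compact
intervals, which may be points.
\end{definition}

Trivial reactions $y\to y$ are allowed in~\cite{GMS}.  Deleting them does
not change the dynamics and keeps a strongly endotactic network strongly
endotactic.

Write $w_H$ for the orthogonal projection of $w\in\bR^\cS$ to $H$, and
set
\[
  \gap_r(w)=\max_{s\in\cR}\ip{w}{y_s}-\ip{w}{y_r},\qquad
  \Top(w)=\{r\in\cR\mid \gap_r(w)=0\}.
\]

\begin{definition}\label{d:se}
A network is \emph{strongly endotactic} if, for each $w\notin H^\perp$,
the numbers $\ip{w}{v_r}$ for $r\in\Top(w)$ are all nonpositive and not
all zero.
\end{definition}

This is the definition of~\cite{GMS}, in the form given in
\cite[Definition~3.2]{ACKN}.  Weakly reversible networks with one linkage
class are strongly endotactic~\cite[Corollary~3.20]{GMS}.

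\subsection{Free energies}

\begin{definition}\label{d:free}
Fix an invariant polyhedron $\cP$.  Let $G$ be a $C^1$ function on an open
set $D\subseteq\bR^\cS_{>0}$ that meets $\cP$.  The \emph{state space} is
$\Omega=D\cap\cP$, and its boundary is
$\partial\Omega=\overline\Omega\setminus\Omega$.  We call $G$ a
\emph{free energy} if $G|_\Omega$ extends to a continuous function
$\overline\Omega\to(-\infty,+\infty]$ and the following hold.
\begin{enumerate}
\item[(F1)] The set $\{x\in\overline\Omega\mid G(x)\le c\}$ is compact
for every $c\in\bR$.
\item[(F2)] The set $K_R=\{x\in\Omega\mid |\nabla G(x)_H|\le R\}$ is
compact for every $R$.
\item[(F3)] For each $p\in\partial\Omega$ with $G(p)<\infty$ there is a
constant $C_p$ such that $G(x)\le G(p)+C_p|x-p|$ for all $x\in\Omega$
near $p$.
\end{enumerate}
\end{definition}

The next result covers $g$, its convex relatives, and all free energies
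on bounded polyhedra whose activities vanish together with the
concentrations.

\begin{proposition}\label{p:criteria}
In each of the following cases, $G$ is a free energy.
\begin{enumerate}
\item $D$ is the interior of a polyhedron $Q\subseteq\bR^\cS_{\ge0}$, and
$G=G_0+G_1$, where
\begin{itemize}
\item $G_0$ is finite, convex, and continuous on $Q$, and $C^1$ on $D$;
\item $|\nabla G_0|\to\infty$ at each boundary point of $Q$, and
$G_0(x)/|x|\to\infty$ as $|x|\to\infty$;
\item $G_1\in C^1(\bR^\cS)$, and
$\ip{\nabla G_1(x)}{x-x_0}\ge-C|x-x_0|$ on $\Omega$ for some $C$ and some
$x_0\in\Omega$.
\end{itemize}
\item $\cP$ is bounded, $D=\bR^\cS_{>0}$, both $G$ and its activities
extend to finite continuous functions on $\bR^\cS_{\ge0}$, and $a_i$
vanishes exactly where $x_i$ does.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x,x_0\in\Omega$ we have $x-x_0\in H$.  So (F2) holds provided that
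\begin{equation}\label{eq:radial}
  \frac{\ip{\nabla G(x)}{x-x_0}}{|x-x_0|}\to+\infty
  \quad\text{as $x\in\Omega$ tends to $\partial\Omega$ or to infinity.}
\end{equation}

1.  Let $B\subset D$ be a closed ball of radius $\delta$ about $x_0$.  The
tangent plane to $G_0$ at $x$ lies below $G_0$ on $B$, so
\[
  \ip{\nabla G_0(x)}{x-x_0}\ge\delta|\nabla G_0(x)|+G_0(x)-\max_BG_0.
\]
This gives~\eqref{eq:radial}.  Integration along segments gives
$G_1(x)\ge G_1(x_0)-C|x-x_0|$, and (F1) follows.  For (F3) we use the fact
that polyhedra are locally conical, as in~\cite{GKR}.  Given $p\in Q$,
there is $\eta>0$ such that $q=p+\eta(x-p)/|x-p|$ lies in $Q$ whenever
$x\in Q$ and $0<|x-p|<\eta$.  Convexity gives
$G_0(x)-G_0(p)\le|x-p|\,(G_0(q)-G_0(p))/\eta$.  Here $G_0(q)$ is bounded,
and $G_1$ is locally Lipschitz.

2.  Condition (F1) is clear.  Fix $x_0\in\Omega$.  Near
$p\in\partial\Omega$, the derivative $\partial_iG$ tends to $-\infty$ if
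$p_i=0$ and is bounded otherwise.  This implies~\eqref{eq:radial}.  It
also implies $\ip{\nabla G(x)}{x-p}\le C|x-p|$ near $p$, and integration
along segments from $p$ gives (F3).
\end{proof}

\subsection{Non-ideal differential inclusions}

For $\mu\in\bR^\cS$ and $k\in\bR^\cR_{>0}$, put
\[
  f(\mu,k)=\sum_{r\in\cR}k_re^{\ip{\mu}{y_r}}v_r,\qquad
  M(\mu)=\max_{r\in\cR}e^{\ip{\mu}{y_r}}.
\]

\begin{definition}
A \emph{system} is a network together with a tempering $\kappa$, an
invariant polyhedron, and a free energy $G$.  A \emph{trajectory} is a
locally absolutely continuous curve in $\Omega$, defined on an interval
that contains its left endpoint, such that
\[
  \dot x\in\{f(\nabla G(x),k)\mid k\in\kappa\}
\]
almost everywhere.  The system is
\begin{enumerate}
\item \emph{persistent} if each trajectory lies in a compact subset of
$\Omega$;
\item \emph{permanent} if, in addition, one compact subset of $\Omega$
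eventually contains each trajectory defined on $[0,\infty)$.
\end{enumerate}
A network is \emph{permanent for every free energy} if all of its systems
are permanent.
\end{definition}

For $G=g$ this includes the mass-action trajectories of~\cite{GMS}, with
the same meaning of persistence and permanence.  By Peano's theorem a
trajectory starts at every point of $\Omega$.  In a persistent system,
every trajectory extends to all later times.

\begin{remark}
None of (F1)--(F3) can be omitted from Theorem~\ref{t:main}.  The network
$0\lra A$ with unit rates has equation $\dot x=1-e^{G'(x)}$.  The
functions $x\log x-x^2$, $x^2$, and $\sqrt x+x^2$ on $(0,\infty)$ violate
only (F1), only (F2), and only (F3), respectively.  Trajectories tend to
$\infty$ in the first case and to $0$ in the other two.
\end{remark}

\begin{definition}
A system with constant rates $k$ is \emph{complex balanced} at
$\mu^*\in\bR^\cS$ if the flows $c_r=k_re^{\ip{\mu^*}{y_r}}$ satisfy
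$\sum_{r:\,y_r=y}c_r=\sum_{r:\,y_r'=y}c_r$ for each complex $y$.
\end{definition}

The inequality of Horn and Jackson~\cite{HJ} does not depend on the free
energy.

\begin{lemma}\label{l:hj}
In a system that is complex balanced at $\mu^*$, we have
$\ip{\mu-\mu^*}{f(\mu,k)}\le0$ for all $\mu$.  Equality holds if and only
if $\mu-\mu^*\in H^\perp$, and this holds if and only if $f(\mu,k)=0$.
\end{lemma}

\begin{proof}
Put $\alpha_r=\ip{\mu-\mu^*}{y_r}$ and $\alpha_r'=\ip{\mu-\mu^*}{y_r'}$.
The inner product equals
\[
  \sum_r c_re^{\alpha_r}(\alpha_r'-\alpha_r)
  \le\sum_r c_r(e^{\alpha_r'}-e^{\alpha_r})=0,
\]
with equality exactly when $\alpha_r=\alpha_r'$ for all $r$.  In that case
$f=\sum_r c_r(e^{\alpha_r'}y_r'-e^{\alpha_r}y_r)=0$.
\end{proof}

\section{Earlier results on persistence and permanence}\label{s:earlier}

The GAC, posed by Horn~\cite{Horn}, says that the positive steady state
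of a complex-balanced mass-action system attracts all of $\relint\cP$.
Anderson proved it for one linkage class~\cite{Anderson}.  Craciun,
Nazarov, and Pantea introduced endotactic networks, conjectured that they
are permanent for all temperings, and proved this for two
species~\cite{CNP}.  The theorem of Gopalkrishnan, Miller, and
Shiu~\cite{GMS} followed.  Anderson, Cappelletti, Kim, and Nguyen gave
another approach to it by way of tiers~\cite{ACKN}, and Boros and
Hofbauer gave a short proof for one linkage class~\cite{BH}.  Both of
these also project onto subsets of the species.

For ideal mixtures, the strongly endotactic hypothesis has since been
replaced by weak reversibility.  The 2026 version of Craciun's
manuscript~\cite{Craciun} proves persistence of bounded trajectories of
tempered weakly reversible systems, and with it the GAC.  Two preprints
of OpenAI prove boundedness and persistence~\cite{OAI1}, and then
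permanence~\cite{OAI2}, for weakly reversible networks with constant
rates.  Theorem~\ref{t:counter} shows that their conclusions on
persistence, permanence, and convergence all fail for general convex free
energies.

For non-ideal mixtures, Feinberg studied stability of equilibria under
kinetics of the form~\eqref{eq:mdd}~\cite{Feinberg72}, and Othmer showed
that non-ideality can create multiple equilibria~\cite{Othmer}.  That the
free energy is a Lyapunov function under detailed or complex balance is
well known~\cite{GS,APFE,MC}.  Sontag treated activities that depend on
one concentration each~\cite{Sontag}.  When all ratios $a_i/x_i$ are
bounded away from $0$ and $\infty$ on $\relint\cP$, they can be absorbed
into the tempering, so that \cite{GMS} applies directly.
Theorem~\ref{t:main} needs no such bound, and each activity may depend on
every concentration.

\section{A dissipation estimate for strongly endotactic networks}
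\label{s:dissipation}

Call a function on $\bR^\cS$ \emph{piecewise linear} if it is linear on
each of finitely many polyhedral cones that cover $\bR^\cS$.

\begin{lemma}\label{l:pl}
Let $\varphi$ and $\psi$ be piecewise linear, with $\psi\ge0$.  If
$\varphi\le0$ wherever $\psi=0$, then $\varphi\le C\psi$ for some
$C\ge0$.
\end{lemma}

\begin{proof}
Cover $\bR^\cS$ by finitely many polyhedral cones on which both functions
are linear.  It suffices to choose $C$ so that the inequality holds at
finitely many generators of these cones.
\end{proof}

\begin{proposition}\label{p:diss}
For a strongly endotactic network with tempering $\kappa$,
\[
  \frac{\ip{\mu}{f(\mu,k)}}{M(\mu)}\to-\infty
  \quad\text{as }|\mu_H|\to\infty,
\]
uniformly in $k\in\kappa$ and in the component of $\mu$ along $H^\perp$.
\end{proposition}

\begin{proof}
The quotient equals
\begin{equation}\label{eq:sum}
  \sum_{r\in\cR}k_r\,e^{-\gap_r(\mu)}\ip{\mu}{v_r}.
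\end{equation}
By Definition~\ref{d:se}, $\ip{w}{v_r}\le0$ wherever $\gap_r(w)=0$.
Lemma~\ref{l:pl} gives $\ip{\mu}{v_r}\le C\gap_r(\mu)$, so each term
of~\eqref{eq:sum} is bounded above.

Suppose that \eqref{eq:sum} is bounded below along a sequence of pairs
$(\mu,k)$ with $|\mu_H|\to\infty$.  Then each term is bounded.  After
passing to a subsequence, there is a set $T\subseteq\cR$ such that
$\gap_r(\mu)$ is bounded for $r\in T$ and tends to infinity for
$r\notin T$.  It follows that $\ip{\mu}{v_r}$ is bounded for $r\in T$.
Consider the piecewise linear functions
\[
  \psi(w)=\sum_{r\in T}\big(\gap_r(w)+|\ip{w}{v_r}|\big),\qquad
  \varphi(w)=\min\big(\{\|w_H\|_1\}\cup\{\gap_r(w)\mid r\notin T\}\big).
\]
Along the sequence, $\psi(\mu)$ is bounded and $\varphi(\mu)\to\infty$.
By Lemma~\ref{l:pl}, some $w$ has $\psi(w)=0<\varphi(w)$.  Then
$w\notin H^\perp$, $\Top(w)=T$, and $\ip{w}{v_r}=0$ for all $r\in T$.
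This contradicts Definition~\ref{d:se}.
\end{proof}

\begin{remark}
For $\mu=\log x$, eventual negativity of~\eqref{eq:sum} is the main
estimate of~\cite[\S7]{GMS}; see also~\cite[\S4]{ACKN}.  For one linkage
class, divergence to $-\infty$ is \cite[Lemma~5.2]{BH}, which builds
on~\cite{DFJN}.  The argument in Section~\ref{s:perm} uses the divergence
and not only the sign.
\end{remark}

\section{Cycles without dissipation}\label{s:cycles}

This section is needed only for Theorem~\ref{t:orthant}.  Given a
tempering $\kappa$ with nonempty interior and a number $R>0$, set
\[
  U_R=\{(\mu,k)\mid |\mu_H|>R,\ k\in\relint\kappa\},\qquad
  F(\mu,k)=\big(f(\mu,k),\,\ip{\mu}{f(\mu,k)}\big)\in H\times\bR.
\]
The two components of $F$ are the rates of change of the state and of the
free energy.  Either $F(U_R)$ lies in a closed half-space through the
origin, or it positively spans $H\times\bR$.  Using separation to obtain
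either a Clausius inequality or a forbidden cycle is an idea from the
thermodynamics of Feinberg and Lavine~\cite{FL}.

\subsection{Failure of the dissipation inequality}

\begin{lemma}\label{l:tempering}
A network that is not strongly endotactic has a tempering with nonempty
interior such that, for all $\lambda\in H$ and $R>0$, some
$(\mu,k)\in U_R$ satisfies $\ip{\mu-\lambda}{f(\mu,k)}>0$.
\end{lemma}

\begin{proof}
We use finitely many vectors $k$, independent of $\lambda$ and $R$.  Any
tempering that contains them in its interior will do.  For fixed $w$,
$\xi$, and $k$ there is $c>0$ such that, as $L\to\infty$,
\begin{equation}\label{eq:top}
  \frac{f(Lw+\xi,k)}{M(Lw)}
  =\sum_{r\in\Top(w)}k_re^{\ip{\xi}{y_r}}v_r+O(e^{-cL}).
\end{equation}
Suppose first that $\ip{w}{v_r}>0$ for some $w$ and some $r\in\Top(w)$.
Take $\xi=0$, and take $k_r$ so large that the sum in~\eqref{eq:top} has
positive inner product with $w$.  Then $\mu=Lw$ works for large $L$.

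Now suppose that this never happens.  Then there is $w\notin H^\perp$
that is orthogonal to $v_r$ for all $r\in T=\Top(w)$.  Choose such a $w$
with $T$ minimal.  We claim that $\sum_{r\in T}c_rv_r=0$ for some positive
numbers $c_r$.  If not, Stiemke's theorem of the alternative gives $u$
such that the numbers $\ip{u}{v_r}$ for $r\in T$ are nonnegative and not
all zero.  For small $\eta>0$, the vector $w'=w+\eta u$ lies outside
$H^\perp$ and has $\Top(w')\subseteq T$.  For $r\in\Top(w')$, the number
$\ip{w'}{v_r}=\eta\ip{u}{v_r}$ is nonnegative, hence zero by our
supposition.  So $\Top(w')\ne T$, and $w'$ contradicts minimality.

Scale so that all $c_r>1$, and fix $s\in T$.  For $\xi\in\{0,v_s\}$ and
either sign, choose $k$ so that $k_re^{\ip{\xi}{y_r}}$ equals $c_r$ for
$r\in T\setminus\{s\}$ and $c_s\pm1$ for $r=s$.  With $\mu=Lw+\xi$,
\eqref{eq:top} gives
\[
  \frac{\ip{\mu-\lambda}{f(\mu,k)}}{M(Lw)}\to\pm\ip{\xi-\lambda}{v_s}.
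\]
Since $v_s\ne0$, one of these four limits is positive.
\end{proof}

\subsection{Closing a path}

\begin{definition}
An \emph{$R$-cycle} is a smooth embedding $\gamma:S^1\to H$ together with
a smooth map $(\mu,k):S^1\to U_R$ such that
\begin{enumerate}
\item[(C1)] $\gamma'$ is everywhere a positive multiple of $f(\mu,k)$;
\item[(C2)] $\oint\ip{\mu}{\gamma'}=0$;
\item[(C3)] $\gamma$ is unknotted, that is, isotopic to a round circle;
\item[(C4)] $|\ip{\mu}{\gamma'}|>R|\gamma'|$ at some point.
\end{enumerate}
\end{definition}

The next proof is a form of one-dimensional convex
integration~\cite{Gromov}, with control of the knot type.

\begin{lemma}\label{l:cycle}
Let $d\ge3$.  If $F(U_R)$ positively spans $H\times\bR$ and $f$ has no
zero in $U_R$, then an $R$-cycle exists.
\end{lemma}

\begin{proof}
\emph{A polygon.}  The open set $U_R$ is connected, $F$ is analytic, and
the values of $F$ span $H\times\bR$.  Hence, at a generic finite family of
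points of $U_R$, any $d+1$ of the values of $F$ are linearly independent,
and so are any $d$ of the values of $f$.  Positive spanning survives small
perturbations, so some generic family has values of $F$ that positively
span.  By Carath\'eodory's theorem and independence, it contains points
$u_1,\dots,u_{d+2}$ with
\begin{equation}\label{eq:polygon}
  \sum_{j=1}^{d+2}c_jF(u_j)=0,\qquad c_j>0.
\end{equation}
Let $\Pi\subset H$ be the closed polygon with successive edges
$c_jf(u_j)$.  A self-intersection would give a linear relation among at
most $\lfloor(d+2)/2\rfloor+1\le d$ of these edges.  So $\Pi$ is embedded.
If $d=3$, then $\Pi$ is a pentagon, and every embedded pentagon is
unknotted~\cite[\S1.6]{Adams}.

\emph{Corners.}  The map $\tau=f/|f|$ from $U_R$ to the unit sphere of
$H$ is a submersion, because $k\mapsto f(\mu,k)$ is the restriction of a
linear map onto $H$.  Its fibers have codimension $d-1\ge2$, so the
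complement of a fiber is connected and dense.  For each $j$ modulo $d+2$,
we can therefore choose a smooth path $u:[0,\infty)\to U_R$ that equals
$u_j$ near $0$, equals $u_{j+1}$ on $[\frac12,\infty)$, and avoids the
fiber over $-\tau(u_j)$.

We route one of these paths through the open set where
$|\ip{\mu}{\tau}|>R$.  To see that this set is nonempty, take $w$
orthogonal to no reaction vector, take $k$ generic and $\mu=Lw$ with $L$
large, and apply~\eqref{eq:top}.

Write $\tau(t)=\tau(u(t))$.  This function is Lipschitz, and
$\int_0^te^{Ns}(t-s)\,ds\le(e^{Nt}-1)/N^2$.  Hence, uniformly in $t>0$,
\[
  \beta_j(t):=\int_0^te^{Ns}\tau(s)\,ds
  =\frac{e^{Nt}-1}{N}\big(\tau(t)+O(1/N)\big).
\]
Fix $N$ large.  Then $\ip{\beta_j}{\beta_j'}>0$ for $t>0$, and
$\beta_j(t)$ avoids the ray $-\bR_{\ge0}\,\tau(u_j)$.  This ray, followed
by $\beta_j$, is a smooth embedded curve that meets each sphere about the
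origin transversally in exactly two points.  Its intersection with any
ball about the origin is therefore an unknotted arc: it can be
straightened by moving the concentric spheres within themselves.

\emph{Assembly.}  Concatenate segments $c_j'f(u_j)$ alternately with
translates of the arcs $\eta\beta_j|_{[0,1]}$, where $\eta>0$ is small.
Each piece comes with a map to $U_R$, and the pieces join smoothly when
parametrized by arc length.  The arcs contribute $O(\eta)$ to
$\int(\gamma',\ip{\mu}{\gamma'})$.  Since the vectors $F(u_j)$ span
$H\times\bR$, equation~\eqref{eq:polygon} lets us choose
$c_j'=c_j+O(\eta)$ so that the whole integral vanishes.  The curve
$\gamma$ then closes up and satisfies (C1), (C2), and (C4).

Place a ball of small fixed radius at the starting point of each arc.  For
small $\eta$, the curve meets each ball in one unknotted arc, and outside
the balls it consists of segments close to those of $\Pi$.  So $\gamma$ is
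embedded, and for $d=3$ it has the knot type of $\Pi$.  For $d\ge4$, every
embedded circle is unknotted.
\end{proof}

\subsection{Fitting a potential to a cycle}

We now extend $\mu_H$ to a gradient field that is large everywhere.  The
idea is to straighten a transverse vector field, as in the compression
theorem~\cite{RS}, and then to work along parallel lines.

\begin{lemma}\label{l:extend}
Let $d\ge3$.  For every $R$-cycle there is a smooth function
$\Gamma:H\to\bR$, linear outside a compact set, such that
$\nabla\Gamma=\mu_H$ along $\gamma$ and $|\nabla\Gamma|>R$ everywhere.
\end{lemma}

\begin{proof}
Use orthonormal coordinates $(q,z)\in\bR^{d-1}\times\bR$ on $H$.  By (C3)
and the isotopy extension theorem~\cite[Chapter~8]{Hirsch}, some compactly
supported diffeomorphism $\Phi$ of $H$ carries a round circle
$S\subset\{z=0\}$ to $\gamma$.  We first arrange that
\begin{equation}\label{eq:frame}
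  \ip{\mu}{\partial_z\Phi}>R|\partial_z\Phi|\quad\text{on }S.
\end{equation}

At each point of $\gamma$, the open convex cone
$\{Y\in H\mid\ip{\mu}{Y}>R|Y|\}$ contains $\mu_H$.  The tangent line has
codimension at least $2$.  So a generic small perturbation $Y_1$ of
$\mu_H$ lies in these cones and is nowhere tangent to $\gamma$.  The field
$Y_0=\partial_z\Phi$ is also nowhere tangent.  If $d\ge4$, any two nowhere
tangent fields are homotopic through such fields, because $S^{d-2}$ is
simply connected.  If $d=3$, the only obstruction is a winding number.
Near the point in (C4), the cones contain a tangent ray in their interior.
There we can wind $Y_1$ around that ray as often as needed.  In either
case we obtain a smooth homotopy $Y_s$, $0\le s\le1$, of nowhere tangent
fields.

Choose, smoothly in $s$, functions $h_s$ that vanish on $\gamma$ and have
$dh_s(Y_s)=1$, and vector fields $Z_s$ with support in a fixed compact set
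that extend $\partial_sY_s$.  The flow of $h_sZ_s$ fixes $\gamma$
pointwise.  Its derivative carries $Y_0$ to $Y_s$, because $Y_s$ solves
the linearized equation.  Composing $\Phi$ with the time-one map
gives~\eqref{eq:frame}.

By (C2), there is a compactly supported smooth function $a(q)$ whose
differential at each point of $S$ is the restriction of the covector
$\Phi^*\mu$ to $\bR^{d-1}$.  Let $\chi(z)$ be a compactly supported cutoff
equal to $1$ near $0$.  Choose a constant
\[
  N>\max\Big\{R\sup|\partial_z\Phi|+\sup|a\chi'|,\
  \max_S\ip{\mu}{\partial_z\Phi}\Big\}.
\]
By~\eqref{eq:frame} there is a smooth function $b(q)$ that equals
$\ip{\mu}{\partial_z\Phi}$ on $S$, equals $N$ outside a compact set, and
satisfies $R|\partial_z\Phi(q,0)|<b(q)\le N$.  Let $\omega$ be smooth and
supported in $[-1,1]$, with $\omega(0)=0$ and $\omega'\le\omega'(0)=1$.
For small $\eta>0$, set
\[
  \widetilde\Gamma(q,z)=Nz+a(q)\chi(z)-(N-b(q))\,\eta\,\omega(z/\eta).
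\]
Then $d\widetilde\Gamma=\Phi^*\mu$ on $S$, and $\widetilde\Gamma=Nz$
outside a compact set.  For $|z|\le\eta$ we have
$\partial_z\widetilde\Gamma\ge b(q)$, and for $|z|\ge\eta$ we have
$\partial_z\widetilde\Gamma\ge N-|a\chi'|$.  If $\eta$ is small enough,
both bounds exceed $R|\partial_z\Phi(q,z)|$.  The function
$\Gamma=\widetilde\Gamma\circ\Phi^{-1}$ therefore satisfies
$|\nabla\Gamma|\ge\partial_z\widetilde\Gamma/|\partial_z\Phi|>R$.
\end{proof}

\section{Main results: permanence and its converse}\label{s:results}

\subsection{Permanence}\label{s:perm}

Bounding the length of a curve by the decrease of a function along it is
a familiar device for gradient flows~\cite{Loj}.  Here it takes the place
of the projection argument of~\cite{GMS}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a system whose network is strongly endotactic.  The ratio
$|f(\mu,k)|/M(\mu)$ is bounded.  By Proposition~\ref{p:diss} and (F2), for
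each $\Lambda\ge1$ there is a nonempty compact set
$K(\Lambda)\subset\Omega$ such that every trajectory satisfies
\begin{equation}\label{eq:descent}
  \frac{d}{dt}G(x)\le-\Lambda\big(|\dot x|+M(\nabla G(x))\big)
\end{equation}
at almost all times when $x\notin K(\Lambda)$.

Let $K\subset\Omega$ be any compact set that contains $K(1)$.  Let $K^+$
be the set of all points on trajectories that start in $K$.  It is forward
invariant.  Each point of $K^+\setminus K$ is the endpoint of an
\emph{excursion}, meaning a trajectory on a compact interval that meets
$K$ only at its initial time.  Put $c=\max_KG$ and
$\ell=c-\min_{\overline\Omega}G$, which is finite by (F1).
By~\eqref{eq:descent}, every excursion lies in the compact set
$\{G\le c\}\subseteq\overline\Omega$ and has length at most $\ell$.

We claim that the closure of $K^+$ misses $\partial\Omega$.  If not, take
excursions whose endpoints converge to a point of $\partial\Omega$.
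Parametrize them by arc length, and extend them by constants, to get
$1$-Lipschitz curves $\gamma_j:[0,\ell]\to\Omega$.  By the
Arzel\`a--Ascoli theorem, we may assume that they converge uniformly to a
curve $\gamma$ from $K$ to $\partial\Omega$.  Let $s_*>0$ be the first
parameter at which $\gamma$ meets $\partial\Omega$, and put
$p=\gamma(s_*)$.  Then $G(p)\le c$.

Given $\Lambda$, choose $s_0<s_*$ so that $\gamma([s_0,s_*])$ misses
$K(\Lambda)$.  For large $j$, so does $\gamma_j([s_0,s_*])$.  Integrating
\eqref{eq:descent} gives
\[
  G(\gamma_j(s))-G(\gamma_j(s_*))\ge\Lambda\,|\gamma_j(s)-\gamma_j(s_*)|
  \qquad(s_0\le s<s_*).
\]
In the limit, $G(\gamma(s))-G(p)\ge\Lambda|\gamma(s)-p|$.  The points
$\gamma(s)$ lie in $\Omega$ and tend to $p$ as $s\uparrow s_*$.  For
$\Lambda>C_p$ this contradicts (F3), which proves the claim.

Thus $K^+$ has compact closure in $\Omega$.  Since $K$ can be chosen to
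contain any initial state, the system is persistent.  Moreover,
$M(\nabla G)\ge m$ on $K^+$ for some $m>0$.  By~\eqref{eq:descent}, a
trajectory in $K^+$ cannot avoid $K(1)$ throughout a time interval longer
than $\ell/m$.

In particular, excursions have bounded duration and bounded speed.  A
uniform limit of trajectories is a trajectory, because the sets of allowed
velocities are compact and convex and vary
continuously~\cite[Chapters~1--2]{AC}.  Hence $K^+$ is itself compact.
Finally, a trajectory that starts in $K$ reaches $K(1)$ within time
$\ell/m$.  From then on it stays in the compact forward-invariant set
$K(1)^+$, which does not depend on $K$.
\end{proof}

\subsection{Global attraction}

\begin{proof}[Proof of Theorem~\ref{t:gac}]
Let the system be complex balanced at $\mu^*$.  By Theorem~\ref{t:main}, a
trajectory on $[0,\infty)$ stays in a compact subset of $\Omega$.  Along
it, $G(x)-\ip{\mu^*}{x}$ is bounded, is nonincreasing by
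Lemma~\ref{l:hj}, and has uniformly continuous derivative.  So the
derivative tends to $0$.  By Lemma~\ref{l:hj} again, every limit point of
the trajectory is a steady state, and the steady states are the critical
points of $G(x)-\ip{\mu^*}{x}$ on $\Omega$.  A strictly convex function
has at most one critical point.
\end{proof}

\subsection{Necessity of the strongly endotactic condition}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Theorem~\ref{t:main} gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear.
Suppose that Definition~\ref{d:se} fails at $w\notin H^\perp$, and put
$T=\Top(w)$.  Fix any $\cP$ and any $p\in\relint\cP$.  We can choose
constant rates $k$ such that the vector
$v=\sum_{r\in T}k_re^{\ip{\log p}{y_r}}v_r$ satisfies one of the
following:
\begin{enumerate}[(i)]
\item $\ip{w}{v}>0$;
\item $v\ne0$, and $\ip{w}{v_r}=0$ for all $r\in T$.
\end{enumerate}
Put $\rho(x)=|x-p|^2-\ip{w}{x-p}$.  The set $\{\rho\le0\}$ is a ball with
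$p$ on its boundary.  Scale $w$ down so that this ball lies in the
positive orthant.  Choose $N>0$ with $N\gap_r(w)\ge2$ for all $r\notin T$,
and let
\[
  G=g+N\rho\log\rho\quad\text{on }D=\bR^\cS_{>0}\cap\{\rho>0\}.
\]

This is a free energy.  Condition (F1) holds because $\rho\log\rho$ is
bounded below.  On the sphere $\cP\cap\{\rho=0\}$ we have
$|(\nabla\rho)_H|=|w_H|>0$, so $|\nabla G_H|\to\infty$ there.  Near that
sphere $\rho\log\rho\le0$ and $g$ is smooth, so (F3) holds at its points.
Near the boundary of $\cP$ the added term is smooth, and near infinity its
derivative along $x-p$ is positive.  In those regions $G$ inherits
\eqref{eq:radial} and (F3) from $g$.

We have $\nabla G=Lw+\xi$, where $L=-N(1+\log\rho)$ and
$\xi=\log x-2L(x-p)$.  So the vector field of the system is a positive
multiple of
\[
  X(x)=\sum_{r\in\cR}k_r\,(e\rho)^{N\gap_r(w)}\,e^{\ip{\xi}{y_r}}v_r.
\]
Define $\widetilde X$ on a punctured neighborhood of $p$ by the same
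formulas, with $\rho$ replaced throughout by
$\widetilde\rho=\max(\rho,\frac12|x-p|^2)$.  Since
$\frac12|x-p|^2\le\widetilde\rho\le C|x-p|$, the modified $\xi$ tends to
$\log p$ as $x\to p$, and the terms with $r\notin T$ are $O(|x-p|^2)$.
Thus $\widetilde X$ extends continuously to $p$, with value $v$.

By Peano's theorem, $\widetilde X$ has an integral curve $x(s)$ with
$x(0)=p$, defined for small $|s|$.  It lies in $\cP$ and satisfies
$x(s)-p=sv+o(s)$.  In case (i), $\ip{w}{x(s)-p}<0$ for small $s<0$.  In
case (ii), $\ip{w}{\widetilde X(x(s))}=O(s^2)$, so
$\ip{w}{x(s)-p}=O(|s|^3)$.  In both cases,
\[
  \rho(x(s))\ge\tfrac12|x(s)-p|^2>0\quad\text{for small }s<0.
\]
On this part of the curve $\widetilde X=X$.  After a change of time it is
a trajectory of the system, and it converges to $p\in\partial\Omega$.  So
the system is not persistent.
\end{proof}

\subsection{Necessity on the whole orthant}

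\begin{proof}[Proof of Theorem~\ref{t:orthant}]
Take the tempering from Lemma~\ref{l:tempering}, and fix $\cP$ and
$\eps$.

\medskip\noindent
\textbf{Case 1: some $F(U_R)$ lies in a closed half-space through the
origin.}  Then there is a nonzero pair $(\lambda,\alpha)\in H\times\bR$
such that
\[
  \ip{\alpha\mu-\lambda}{f(\mu,k)}\le0
  \quad\text{whenever }|\mu_H|>R\text{ and }k\in\kappa.
\]
Lemma~\ref{l:tempering} forces $\alpha\le0$.  Take $G=g$.  The function
$W(x)=\ip{\lambda}{x}-\alpha g(x)$ is nondecreasing along trajectories
outside $K_R$.  It is convex and nonconstant on $\relint\cP$, so it has no
maximum there.  Given a compact set $K$ with
$K_R\subseteq K\subset\relint\cP$, start a maximal trajectory at a point
where $W>\max_KW$.  It never meets $K$.  Either it is defined for all
positive time, or it lies in no compact subset of $\relint\cP$.  So the
system is not permanent.

\medskip\noindent
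\textbf{Case 2: every $F(U_R)$ positively spans $H\times\bR$.}  Let $j$ be
a positive integer.  If $f$ has no zero in $U_j$, then
Lemmas~\ref{l:cycle} and~\ref{l:extend} give a $j$-cycle
$(\gamma_j,\mu_j,k_j)$ and a function $\Gamma_j$.  If $f$ has a zero
$(\mu_j,k_j)\in U_j$, let $\gamma_j$ be the single point $0$, and let
$\Gamma_j=\ip{\mu_j}{\cdot}$ on $H$.  In both cases $|\nabla\Gamma_j|>j$,
and $\Gamma_j=\ip{\nu_j}{\cdot}$ outside a compact set, for some
$\nu_j\in H$.

Birch's theorem~\cite[Lemma~4B]{HJ} states that $x\mapsto(\log x)_H$ is a
bijection from $\relint\cP$ to $H$.  Let $p_j$ be the preimage of $\nu_j$.
Since $|\nu_j|>j$, these points have no accumulation point in the positive
orthant.  Keep only a subsequence on which they are distinct.  Choose
disjoint closed balls $B_j\subset\bR^\cS_{>0}$ centered at the $p_j$, with
radii tending to $0$.

We modify $g$ inside each $B_j$ in two steps.  First, multiply the
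remainder in the first-order Taylor expansion of $g$ at $p_j$ by a cutoff
that vanishes on the inner half of $B_j$ and equals $1$ near its boundary.
If $B_j$ is small enough, the gradient of the new function is within $1$
of $\log p_j$ throughout $B_j$.  On the inner half it equals $\log p_j$.

Second, choose a compactly supported smooth function $\Delta_j$ on
$\bR^\cS$ such that
\[
  \Delta_j|_H=\Gamma_j-\ip{\nu_j}{\cdot},\qquad
  \nabla\Delta_j=\mu_j-\log p_j\quad\text{along }\gamma_j.
\]
These conditions agree in the directions of $H$, and the derivatives in
the directions of $H^\perp$ can be prescribed freely.  Add the function
$\eta_j\Delta_j((x-p_j)/\eta_j)$, with $\eta_j>0$ so small that its
support lies in the inner half of $B_j$.

Call the resulting smooth function $G$.  By taking the balls and the
$\eta_j$ small, we ensure that
\[
  |G(x)-g(x)|\le\eps\min\{1,\dist(x,\partial\bR^\cS_{\ge0})\}.
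\]
Then $G$ inherits from $g$ its continuous extension and conditions (F1)
and (F3).  Also $|\nabla G_H|>j-1$ on $B_j\cap\cP$, so (F2) holds.  By
construction $\nabla G=\mu_j$ along $p_j+\eta_j\gamma_j$.  This set is
therefore a steady state or, by (C1), the image of a periodic trajectory.
No compact subset of $\relint\cP$ meets all of these sets, so the system
is not permanent.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Non-ideal mixtures}

By Theorem~\ref{t:main}, every strongly endotactic network is permanent
for each of the following free energies.

\begin{example}[Virial expansion]
Let $G(x)=g(x)+\frac12\ip{Bx}{x}$, where $B$ is symmetric and
$\ip{Bx}{x}\ge0$ for $x\ge0$.  Proposition~\ref{p:criteria}.1 applies.
The ratios $a_i/x_i=e^{(Bx)_i}$ can grow or decay exponentially, and $G$
need not be convex.
\end{example}

\begin{example}[Excluded volume]
On the open simplex where $x>0$ and $\phi=1-\sum_ix_i>0$, the
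Flory--Huggins free energy is
$\sum_in_i^{-1}x_i\log x_i+\phi\log\phi$ plus a quadratic polynomial,
with $n_i>0$.  Proposition~\ref{p:criteria}.1 applies again.  For a
positive vector $b$, the van der Waals free energy
\[
  g(x)-\Big(\sum_ix_i\Big)\log(1-\ip{b}{x})-\ip{Bx}{x}
\]
is infinite on the facet $\ip{b}{x}=1$.  It satisfies~\eqref{eq:radial},
and away from that facet it differs from $g$ by a smooth function.
\end{example}

\begin{example}[Singular interactions]
Let $G=g-(x_1x_2)^{1/4}$.  This function is convex, and
$a_1=x_1\exp(-\frac14x_1^{-3/4}x_2^{1/4})$.  Near the origin, $a_1$ is not
comparable to any function of $x_1$ alone.
Proposition~\ref{p:criteria}.1 still applies.
\end{example}

\subsection{A counterexample to the non-ideal Global Attractor Conjecture}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Here $H=\bR^3$, and the equations are~\eqref{eq:two} together with
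\begin{equation}\label{eq:third}
  \dot x_3=a_1a_2(1-a_3).
\end{equation}
Write $s=x_3-2$.  We first choose a curve and the activities along it, and
then fit a free energy to them.

\medskip\noindent
\textbf{Step 1: the curve.}  For $s>0$ and $i=1,2$, with the upper sign
for $i=1$, put
\[
  m_i(s)=\frac{-7\pm4\cos(s^{-2})}{s},\qquad
  E_i(s)=e^{5m_i(s)+14/s}=e^{(-21\pm20\cos(s^{-2}))/s}.
\]
Put $E_0(s)=e^{-14/s}$, let $I_i(s)=\int_0^sE_i(u)\,du/(1+u)$ for
$i=0,1,2$, and define
\[
  \xi_1=3I_1-2I_2-I_0,\qquad \xi_2=3I_2-2I_1-I_0.
\]
We claim that, for small $s$,
\begin{equation}\label{eq:xi}
  e^{m_i(s)}\le e^{-3/s}<\xi_i(s)\le e^{-1/s}\qquad(i=1,2).
\end{equation}
The outer inequalities follow from $m_i\le-3/s$ and $E_i\le e^{-1/s}$.
For the middle one, substitute $t=u^{-2}$ to get
\[
  I_i(s)=\int_{s^{-2}}^\infty h_i(t)\,dt,\qquad
  h_i(t)=\frac{e^{(-21\pm20\cos t)\sqrt t}}{2t(1+\sqrt t)}\qquad(i=1,2).
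\]
Since $\sqrt{t+\pi}-\sqrt t\to0$, we have $h_1(t+\pi)/h_2(t)\to1$ as
$t\to\infty$.  Hence $I_1\ge(1-o(1))I_2$ as $s\to0$.  The same holds with
the indices exchanged, so $I_1/I_2\to1$.  The interval
$[s^{-2},s^{-2}+4\pi]$ contains an interval of length $0.2$ on which
$\cos t\ge0.99$, so $I_1(s)\ge e^{-2/s}$ for small $s$.  As
$I_0\le e^{-14/s}$, it follows that $\xi_i/I_1\to1$.  This
proves~\eqref{eq:xi}.

\medskip\noindent
\textbf{Step 2: the free energy.}  Let $\sigma(z)=\log(1+e^z)$.  Its
derivatives of positive order are bounded, and they satisfy
$0<\sigma'<1$, $\sigma'(0)=\frac12$, and $0<\sigma''(z)\le e^z$.  Fix a
smooth function $\chi:\bR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and
$0$ on $[2,\infty)$.  For small $\delta>0$, $0<s<2\delta$, and
$z\in\bR$, set
\begin{align*}
  \eta_i(s)&=\chi(s/\delta)\,
    \frac{\xi_i(s)-e^{m_i(s)}}{\frac12-\sigma'(m_i(s))},\\
  \theta_i(z,s)&=\eta_i(s)\big(\sigma(z-m_i(s))-\sigma(z)\big),\\
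  \psi(s)&=\chi(s/\delta)\int_0^s\sum_{i=1}^2
    (\partial_s\theta_i)(m_i(u),u)\,du.
\end{align*}
Here $\partial_s\theta_i$ is the derivative in the second argument.
Extend these functions by zero to all other $s$.  By~\eqref{eq:xi},
$\eta_i\ge0$ and $0\le\theta_i\le\eta_i|m_i|$.

On $(0,2\delta)$, each derivative of $m_i$ and of $\chi(s/\delta)$ is at
most a constant times a power of $1/s$.  Consequently $\eta_i$,
$\theta_i$, $\psi$, and each of their partial derivatives is
$O(s^{-n}e^{-1/s})$ for some $n$, uniformly in $z$ and $\delta$.  So these
functions are smooth, and their $C^2$ norms tend to $0$ with $\delta$.
Moreover, for fixed $\delta$,
\begin{equation}\label{eq:vanish}
  \theta_i(z,s)\to0\quad\text{and}\quad\partial_s\theta_i(z,s)\to0
  \quad\text{as }z\to-\infty,\text{ uniformly in }s.
\end{equation}
This is clear for $s$ bounded away from $0$, and near $0$ both functions
are uniformly small.

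Put $\varphi_i(z,s)=e^z+\theta_i(z,s)$, and define
\[
  G(x)=\sum_{i=1}^2\sup_{z\in\bR}\big(zx_i-\varphi_i(z,s)\big)
  +x_3\log x_3-x_3+\psi(s).
\]
Outside the slab $0<s<2\delta$ we have $G=g$, and $G-g$ is bounded
everywhere.

\medskip\noindent
\textbf{Step 3: properties 1--3.}  For small $\delta$,
\[
  e^z\le\partial_z\varphi_i\le e^z+\eta_i,\qquad
  \partial_z^2\varphi_i\ge(1-\eta_i)e^z>0,
\]
and $\partial_z\varphi_i\to0$ as $z\to-\infty$.  So for $x_i>0$ the
supremum is attained at the unique solution $z=\mu_i(x_i,s)$ of
$\partial_z\varphi_i(z,s)=x_i$, and $\mu_i$ is smooth.  Differentiation
gives
\begin{equation}\label{eq:grad}
  \partial_iG=\mu_i\quad(i=1,2),\qquad
  \partial_3G=\log x_3+\psi'(s)-\sum_{i=1}^2\partial_s\theta_i(\mu_i,s).
\end{equation}
The Hessian of $G$ is the quadratic form
\[
  \sum_{i=1}^2
  \frac{(dx_i-\partial_z\partial_s\theta_i\,ds)^2}{\partial_z^2\varphi_i}
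  +\Big(\frac1{x_3}+\psi''-\sum_{i=1}^2\partial_s^2\theta_i\Big)ds^2,
\]
which is positive definite for small $\delta$.

The $i$th supremum lies between $x_i\log x_i-x_i-\theta_i(\log x_i,s)$ and
$x_i\log x_i-x_i$.  By~\eqref{eq:vanish}, $G$ extends continuously to the
closed orthant.  For $i=1,2$ we have $0<a_i\le x_i\le a_i+\eta_i$, so
$a_i$ extends continuously by $0$ to $x_i=0$.  By \eqref{eq:vanish}
and~\eqref{eq:grad}, the ratio $a_3/x_3$ extends to a positive continuous
function on the closed orthant.  It equals $1$ outside the slab and tends
uniformly to $1$ with $\delta$.  This proves properties 1 and~2 for small
$\delta$.

Proposition~\ref{p:criteria}.1 now shows that $G$ is a free energy.  The
system is detailed balanced at $\mu^*=0$, and $\nabla G(1,1,1)=0$.
Property~3 follows from Lemma~\ref{l:hj} and strict convexity.

\medskip\noindent
\textbf{Step 4: the trajectory.}  For $0<s<\delta$, consider the point
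$x=(\xi_1(s),\xi_2(s),2+s)$.  The definition of $\eta_i$ gives
$\partial_z\varphi_i(m_i,s)=\xi_i$, so $a_i=e^{m_i}$ for $i=1,2$.  By
\eqref{eq:grad} and the definition of $\psi$, also $a_3=2+s$.  In
particular $a_1a_2=e^{-14/s}$.  Let $s(t)$ solve
\[
  \dot s=-(1+s)e^{-14/s},\qquad s(0)=\delta/2,
\]
which is equation~\eqref{eq:third}.  Then
\[
  \frac{d}{dt}\xi_1(s)=-e^{-14/s}(3E_1-2E_2-E_0)
  =-3a_1^5+2a_2^5+a_1^2a_2^2,
\]
and symmetrically for $\xi_2$.  So \eqref{eq:two} holds as well.  The
function $s(t)$ is positive for all $t\ge0$ and tends to $0$.
By~\eqref{eq:xi}, the trajectory is positive and converges to $(0,0,2)$.
\end{proof}

\subsection{Limitations}

Theorem~\ref{t:iff} settles the question for the full class of free
energies in Definition~\ref{d:free}.  For smaller classes of free
energies, the class of permanent networks can be larger, as it is for $g$
alone.  Two such cases are not settled here.

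First, Theorem~\ref{t:orthant} makes no claim in dimension less than
three, where our converse relies on removing a ball from the domain.

Second, the free energies constructed for Theorems~\ref{t:iff}
and~\ref{t:orthant} are in general not convex, and those of
Theorem~\ref{t:orthant} are close to $g$ in value but not necessarily in
gradient.  For convex free energies, Theorems~\ref{t:main}
and~\ref{t:counter} show that being strongly endotactic is sufficient for
permanence and that being reversible is not.  We do not know exactly which
networks are permanent for every convex free energy.

\end{document}
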